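\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{A Short Proof of the Robustness of\\ Quasirandom Rumor Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasirandom rumor spreading is a broadcasting protocol in which every informed vertex works through a fixed list of its neighbors, beginning at a random position. Suppose that the network is the complete graph on $n$ vertices and that calls succeed independently with probability $p$. Doerr, Huber and Levavi proved that $(1+\e)(\log_{1+p}n+\frac1p\ln n)$ rounds then suffice with probability at least $1-n^{-p\e/40}$, whatever the lists are.

We give a short, self-contained proof of this theorem. Instead of following the informed vertices through a sequence of phases, we follow the total number of calls. One martingale estimate relates this number to the number of informed vertices, and one potential function accounts for both terms of the run-time.
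\end{abstract}

\section{Introduction}

In a \emph{rumor spreading} protocol, a message held by one vertex of a network is passed on by calls between neighbors until every vertex has it. A good protocol should be fast, and it should stay fast when some of the calls get lost. For the quasirandom protocol on the complete graph, Doerr, Huber and Levavi~\cite{DHL} determined how much such losses cost, including the leading constant. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Randomized Rumor Spreading}

In the \emph{fully random} protocol, time is divided into rounds, and in each round all informed vertices call independent, uniformly chosen neighbors. On the complete graph with $n$ vertices this takes $(1+o(1))(\log_2 n+\ln n)$ rounds with probability $1-o(1)$, as Frieze and Grimmett~\cite{FG} showed. Pittel~\cite{Pittel} reduced the error term to an arbitrarily slowly growing function.

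If each call succeeds only with probability $p$, the leading term becomes $\log_{1+p}n+\frac1p\ln n$~\cite{DHL}. Doerr and Kostrygin~\cite{DK} later developed a simple general method that gives the expected time in this setting up to an additive constant. Their method is designed for symmetric, memoryless processes, so it does not cover the protocol we turn to next.

\subsection{Quasirandom Rumor Spreading}

The \emph{quasirandom} protocol is due to Doerr, Friedrich and Sauerwald~\cite{DFS}. Every vertex has a cyclic list of its neighbors, and these lists may be chosen by an adversary. In the round after it is informed, a vertex calls a uniformly random entry of its list. In each later round it calls the next entry. Thus the first addressee of a vertex determines all the others.

For the complete graph without failures, Angelopoulos, Doerr, Huber and Panagiotou~\cite{ADHP} showed that the run-time is again $(1+o(1))(\log_2n+\ln n)$. Fountoulakis and Huber~\cite{FH} narrowed the error term to $O(\log\log n)$.

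\subsection{Robustness of the Quasirandom Protocol}

Now let each call succeed independently with probability $p$, and let the sender move on along its list in either case. We reprove the main theorem of~\cite{DHL}.

\medskip
\emph{Main Result:} Fix $\e>0$ and $p\in(0,1]$. On a sufficiently large complete graph, for any lists and any starting vertex, all $n$ vertices are informed within $(1+\e)(\log_{1+p}n+\frac1p\ln n)$ rounds with probability at least $1-n^{-p\e/40}$.
\medskip

The proof in~\cite{DHL} controls the dependencies by slowing the protocol down. It uses two initial lazy phases, logarithmically many busy phases, and two final lazy phases. In each busy phase it bounds the conflicts between the trees of descendants of different vertices.

We analyze the protocol unchanged. Let $I_t$ be the set of vertices informed after $t$ rounds, $u_t$ the fraction of uninformed vertices, and $M_t$ the number of calls made so far. Our proof rests on two observations.
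\begin{enumerate}[(i)]
\item If we reveal the vertices in the order in which they are informed, each with all of its calls at once, then every step uses fresh randomness. A Chernoff bound then shows that $|I_t|\ge qu_tM_t$ for some $q$ close to $p$, once $M_t$ is moderately large. It also shows that slightly more than $\frac np\ln n$ calls inform everybody.
\item Whenever $|I_t|\ge qu_tM_t$, the quantity $\log_{1+q}M_t+M_t/n$ grows by at least one in the next round. At $M_t=\frac np\ln n$ this quantity is approximately $\log_{1+p}n+\frac1p\ln n$.
\end{enumerate}

Several ingredients are borrowed. The analyses in~\cite{DFS,DHL} already exploit that a vertex which has not yet called still has its random choice available. In the second lazy phase of~\cite{DHL}, the vertices are also revealed one after another with all their calls, and our treatment of the first rounds is modeled on the two initial phases of that paper. Exploring vertices in order of arrival is standard in first-passage percolation. The idea that the uninformed fraction decays exponentially in the number of calls per vertex appears in Demers et al.~\cite{Demers}. What we add is the round-by-round inequality in~(i) for the unmodified protocol and its combination with the potential in~(ii).

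\subsection{Organization of the Paper}

Section~\ref{sec:tools} contains the one tail bound that we need, together with its proof. In Section~\ref{sec:upper} we prove the main result and note that the argument also covers the fully random protocol.

\section{Probabilistic Tools}\label{sec:tools}

We use a well-known form of the Chernoff bound in which the mean is replaced by a sum of conditional means; see Freedman~\cite{Freedman}. Note that this sum is itself a random variable.

\begin{lemma}[Chernoff Bounds for adapted sequences]\label{lem:chernoff}
Let $\F_0\subseteq\dots\subseteq\F_k$ be $\sigma$-algebras, and let $X_i$ be an $\F_i$-measurable random variable with values in $[0,1]$ for $1\le i\le k$. Put $X:=\sum_iX_i$ and $\mu:=\sum_i\E(X_i\mid\F_{i-1})$. Then for all $a>0$ and $\delta\in(0,1)$,
\begin{align}
\Pr(\mu\ge a\text{ and }X=0)&\le e^{-a},\label{eq:zero}\\
\Pr(\mu\ge a\text{ and }X\le(1-\delta)\mu)&\le e^{-\delta^2a/2}.\label{eq:lower}
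\end{align}
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $c:=1-e^{-\lambda}$. By convexity, $e^{-\lambda x}\le1-cx$ for $x\in[0,1]$. Hence $\E(e^{-\lambda X_i}\mid\F_{i-1})\le e^{-c\E(X_i\mid\F_{i-1})}$, and taking conditional expectations one after another gives $\E(e^{c\mu-\lambda X})\le1$.

By Markov's inequality, the event in~\eqref{eq:zero} has probability at most $e^{-ca}$, and we let $\lambda\to\infty$. For~\eqref{eq:lower} take $\lambda:=\delta$, so that $c\ge\delta-\delta^2/2$. On the event in question we have $c\mu-\lambda X\ge\delta^2\mu/2\ge\delta^2a/2$, and Markov's inequality applies again.
\end{proof}

\section{Upper Bound for Quasirandom Rumor Spreading}\label{sec:upper}

Consider the complete graph on a set $V$ of $n$ vertices, with arbitrary cyclic lists and an arbitrary starting vertex $s$. As in~\cite{DHL}, the parameters $\e$ and $p$ are fixed and $n$ is large. Implicit constants may depend on $\e$ and $p$, but not on the lists or on $s$.

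\begin{theorem}[Doerr, Huber and Levavi]\label{thm:upper}
Let $\e>0$ and $p\in(0,1]$, and let $n$ be sufficiently large in terms of $\e$ and $p$. If calls succeed independently with probability $p$, then with probability at least $1-n^{-p\e/40}$ the quasirandom protocol informs all vertices within
\[
(1+\e)\left(\log_{1+p}n+\tfrac1p\ln n\right)
\]
rounds.
\end{theorem}

Let $I_t$ be the set of vertices that are informed at the end of round $t$, with $I_0=\{s\}$. Define
\[
u_t:=1-\frac{|I_t|}{n}\qquad\text{and}\qquad M_t:=|I_0|+|I_1|+\dots+|I_{t-1}|.
\]
So $M_t$ is the number of calls, successful or not, in rounds $1,\dots,t$. Both $|I_t|$ and $M_t$ are nondecreasing in $t$.

We first show that many calls produce many informed vertices. We then introduce the potential, deal with the first few rounds, and put the three statements together.

\subsection{Counting Calls}

The following lemma takes care of all dependencies in the protocol.

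\begin{lemma}\label{lem:calls}
Let $1\le t\le n-1$ and $m>0$.
\begin{enumerate}[(a)]
\item We have $\Pr(M_t\ge m\text{ and }I_t\ne V)\le ne^{-pm/n}$.
\item If $m\le n/2$ and $\delta\in(0,1)$, then
\[
\Pr\bigl(M_t\ge m\text{ and }|I_t|<(1-\delta)pu_tM_t\bigr)\le\exp\left(-\frac{\delta^2pm}{3t}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex a \emph{record}, consisting of its starting position and a sequence of coins, the $j$th of which decides whether its $j$th call succeeds. The records are independent and determine the process. With probability one every vertex is informed eventually. Let $v_1=s,v_2,\dots,v_n$ be the vertices in the order in which this happens, with ties broken by a fixed order on $V$. Let $\F_i$ be generated by $v_1,\dots,v_i$ and their records, with $\F_0$ trivial.

For $i\ge2$, the vertex $v_i$ is the first vertex outside $\{v_1,\dots,v_{i-1}\}$ to receive a successful call from this set. Therefore $v_i$ and the round $\tau_i$ in which it is informed can be read off from the records of $v_1,\dots,v_{i-1}$, without looking at any other record. It follows that, conditional on $\F_{i-1}$, the record of $v_i$ still has its original distribution.

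In rounds $1,\dots,t$, the vertex $v_i$ makes $a_i:=\max\{t-\tau_i,0\}$ calls, where $\tau_1=0$. The number $a_i$ is $\F_{i-1}$-measurable, and $\sum_ia_i=M_t$. Let $C_i$ consist of $s$ and all vertices that are successfully called by one of $v_1,\dots,v_i$ in these rounds. Then $C_i$ is $\F_i$-measurable and
\[
\{s\}=C_0\subseteq C_1\subseteq\dots\subseteq C_n=I_t.
\]
If $a_i>0$, then $v_i\in C_{i-1}$, so every $w\notin C_{i-1}$ is on the list of $v_i$. The $a_i\le n-1$ calls of $v_i$ go to a uniformly placed interval of this list. Hence
\begin{equation}\label{eq:hit}
\Pr(w\in C_i\mid\F_{i-1})=\frac{pa_i}{n-1}\ge\frac{pa_i}{n}\qquad\text{whenever }w\notin C_{i-1},
\end{equation}
which trivially holds for $a_i=0$ as well. We now apply Lemma~\ref{lem:chernoff} twice.

(a) Fix $w\in V$, and let $X_i$ be the indicator of $w\in C_i\setminus C_{i-1}$. If $M_t\ge m$ and $w\notin I_t$, then $X=0$, while $\mu\ge pm/n$ by~\eqref{eq:hit}. By~\eqref{eq:zero} this has probability at most $e^{-pm/n}$. Now sum over $w$.

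(b) Let $X_i:=|C_i\setminus C_{i-1}|/t\in[0,1]$, so that $tX\le|I_t|$. At least $u_tn$ vertices lie outside each $C_{i-1}$. Summing~\eqref{eq:hit} over $w$ and $i$ therefore gives
\[
t\mu\ge pu_tM_t.
\]
On the event in~(b) we thus have $|I_t|<(1-\delta)t\mu$, and in particular $X\le(1-\delta)\mu$. Since $m\le n/2$, we also have
\[
t\mu\ge pm-\frac{pm}{n}|I_t|\ge pm-\frac{t\mu}{2}
\]
on this event, that is, $\mu\ge2pm/(3t)$. The claim follows from~\eqref{eq:lower}.
\end{proof}

\subsection{The Potential}

The next statement is deterministic. It holds no matter how many vertices are informed, which is why we need not distinguish an early and a late stage of the process.

\begin{lemma}\label{lem:potential}
Let $q>0$ and $\Phi(x):=\log_{1+q}x+x/n$. If $t\ge1$ and $|I_t|\ge qu_tM_t$, then $\Phi(M_{t+1})\ge\Phi(M_t)+1$.
\end{lemma}

\begin{proof}
We have $M_{t+1}=M_t+|I_t|$, and $1+qu\ge(1+q)^u$ for $u\in[0,1]$ by convexity. Hence
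\[
\Phi(M_{t+1})-\Phi(M_t)=\log_{1+q}\left(1+\frac{|I_t|}{M_t}\right)+\frac{|I_t|}{n}\ge u_t+(1-u_t)=1.\qedhere
\]
\end{proof}

\subsection{The First Rounds}

To use Lemma~\ref{lem:calls}(b) with a small $\delta$, we want the number of calls to be well above $\ln^2n$. This happens quickly.

\begin{lemma}\label{lem:start}
Let $r:=\lceil\frac{\e}{2p}\ln n\rceil$. For sufficiently large $n$, we have $M_{3r}\ge p^2r^3/20$ with probability at least $1-2n^{-2p\e/75}$.
\end{lemma}

\begin{proof}
The first $r$ calls of $s$ go to distinct vertices and succeed independently. By~\eqref{eq:lower}, we have $|I_r|\ge pr/2$ except with probability $e^{-pr/8}\le n^{-\e/16}\le n^{-2p\e/75}$. In this case $M_{2r}\ge r|I_r|\ge pr^2/2$.

Now apply Lemma~\ref{lem:calls}(b) with $t=2r$, $m=pr^2/2$ and $\delta=4/5$. Outside a further event of probability at most $e^{-4p^2r/75}\le n^{-2p\e/75}$, we obtain $|I_{2r}|\ge u_{2r}p^2r^2/10$. Since $u_{2r}\ge1/2$ or $|I_{2r}|>n/2$, this implies $|I_{2r}|\ge p^2r^2/20$. Finally, $M_{3r}\ge r|I_{2r}|$.
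\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:proof}

Let $r$ be as in Lemma~\ref{lem:start}, and put
\[
T:=\left\lfloor(1+\e)\left(\log_{1+p}n+\tfrac1p\ln n\right)\right\rfloor,\qquad\delta:=r^{-1/3},\qquad q:=(1-\delta)p.
\]
Since $\log_{1+p}n\ge\frac1p\ln n$, we have $3r<T<n$ for large $n$. Both $r$ and $T$ are $\Theta(\ln n)$.

By Lemma~\ref{lem:start}, except with probability $2n^{-2p\e/75}$ we have $M_t\ge m:=p^2r^3/20$ for all $t\ge3r$. Apply Lemma~\ref{lem:calls}(b) with this $m$ to each $t$ with $3r\le t<T$. Outside a further event of probability at most
\[
T\exp\left(-\frac{\delta^2pm}{3T}\right)=\exp\left(-\Omega\bigl((\ln n)^{4/3}\bigr)\right)=n^{-\omega(1)},
\]
we obtain $|I_t|\ge qu_tM_t$ for all these $t$. Lemma~\ref{lem:potential} then yields $\Phi(M_T)\ge T-3r$. As $M_T\le nT$ and $q=p-o(1)$, it follows that
\begin{align*}
\frac{M_T}{n}&\ge T-3r-\log_{1+q}(nT)\\
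&=\frac{1+\e}{p}\ln n+\e\log_{1+p}n-\frac{3\e}{2p}\ln n-o(\ln n)\\
&\ge\frac{1+\e/3}{p}\ln n
\end{align*}
for large $n$, where we used $\log_{1+p}n\ge\frac1p\ln n$ once more.

By Lemma~\ref{lem:calls}(a), the probability that this inequality holds and $I_T\ne V$ is at most $n^{-\e/3}$. A union bound gives
\[
\Pr(I_T\ne V)\le2n^{-2p\e/75}+n^{-\omega(1)}+n^{-\e/3}.
\]
Since $2/75>1/40$, this is at most $n^{-p\e/40}$ for large $n$.\qed

\subsection{Upper Bound for the Fully Random Protocol}

The same bound for the fully random protocol is stated in~\cite{DHL} without a formal proof. It follows from our argument with two small changes.

\begin{theorem}
Theorem~\ref{thm:upper} also holds for the fully random protocol.
\end{theorem}

\begin{proof}
The record of a vertex now consists of all its addressees and coins. Keep $r$ and $T$, and put $p':=(1-T/n)p$. We used the lists in only two places. In~\eqref{eq:hit}, the probability becomes $1-(1-\frac{p}{n-1})^{a_i}\ge1-e^{-pa_i/n}\ge p'a_i/n$ for $t\le T$. In Lemma~\ref{lem:start}, each of the first $r$ calls of $s$ successfully reaches a vertex that $s$ has not called before with conditional probability at least $p(1-r/n)\ge p'$, so~\eqref{eq:lower} still applies. Hence all estimates hold with $p'=p-o(1)$ in place of $p$. This changes the exponents in the final bound of Section~\ref{sec:proof} by factors $1+o(1)$, and the conclusion is unaffected.
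\end{proof}

\section{Conclusion}

We have derived the robustness theorem of Doerr, Huber and Levavi from a Chernoff bound and a potential for the number of calls. The proof uses very little about the protocol. Different vertices act independently, and the first $a$ calls of a vertex reach any given neighbor with probability about $pa/n$. How the calls of a single vertex are otherwise correlated plays no role.

The potential does rely on the complete graph, where all calls are equally likely to reach a given vertex. It would be interesting to know whether a weighted count of the calls can serve the same purpose on other networks, such as dense random graphs.

\begin{thebibliography}{9}
\bibitem{Freedman}
D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\emph{Annals of Probability} 1:910--925, 1973.
\end{thebibliography}

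\end{document}
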